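\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\err{\textnormal{Err}}
\def\loo{\widehat{\textnormal{Err}}{}^{(\textnormal{LOO})}}
\def\kcv{\widehat{\textnormal{Err}}{}^{(K)}}
\def\var{\textnormal{var}}
\def\cor{\textnormal{cor}}
\def\depth{\textnormal{depth}}
\def\cost{\textnormal{cost}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Cross-validation for regression trees:\\ does it estimate the error of the tree at hand?}
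\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For least squares, cross-validation is known to estimate the average error over training sets better than the error of the fitted model. These two targets are close for least squares, but for a greedy regression tree they can stay far apart at every sample size. Trees are also the standard example of an unstable method, so the existing guarantees for cross-validation have not reached them. We prove that the CART algorithm, with no randomization, sample splitting or balance constraint, is stable. Deleting one of $n$ observations changes the first $k$ splits met by a test point with probability $O(k^{3/2}\sqrt{\log(np)/n})$, and this order is attained up to the logarithm. The $p$ features may have any distribution and the regression function may be any bounded function; the main requirement is that the noise have a regular density. It follows that leave-one-out cross-validation consistently estimates the error of the fitted tree for average depths up to nearly $n^{1/3}$. Its worst-case mean squared error decays as $n^{-1/2}$ up to logarithms. By contrast, $K$-fold cross-validation can be inconsistent for every fixed $K$. The proof rests on a monotonicity property of the ranking that a greedy tree induces on its training points.
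\end{abstract}

\section{Introduction}

An analyst who has fit a model would like to know its error on new data, $\err_{XY}$. This quantity depends on the training set, and we write $\err$ for its mean. \citet{bates2024} showed that, for ordinary least squares in the Gaussian linear model, cross-validation (CV) is asymptotically uncorrelated with $\err_{XY}$ and is better read as an estimate of $\err$. They left the behavior of other fitting methods open.

In their setting the two targets merge as the sample grows. The choice between them matters most for methods that make discrete decisions, because a close decision can leave the analyst with either a good model or a poor one. The leading example is the CART algorithm of \citet{breiman1984}. An early split determines the data available to all later splits, and \citet{breiman1996} singled out trees as unstable for this reason. Yet guarantees for leave-one-out CV generally proceed by showing that the method is stable. Thus there has been little theory in the case where the question of the estimand matters most.

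We show that a regression tree is in fact insensitive to the deletion of one observation, even when it is very deep and even when a new sample would give an entirely different tree. As a result, leave-one-out CV does estimate $\err_{XY}$.

\subsection{A simple illustration}
\label{subsec:example}
Let $x=(x_1,x_2,x_3)$ be uniform on $\{-1,1\}^3$, let
\begin{equation}
\label{eq:example}
y=\tfrac14(x_1+x_2)+\tfrac12x_1x_3+\epsilon,\qquad \epsilon\sim\mathcal N(0,1)\text{ independent of }x,
\end{equation}
and grow a tree of depth two. The first two features are equally good at the root, so each is chosen about half of the time. A tree that starts with $x_1$ goes on to find the interaction, and its error is close to $17/16$. A tree that starts with $x_2$ misses the interaction, and its error is close to $20/16$. The average error $\err$ describes neither tree.

Ten-fold CV cannot reliably tell the analyst which tree was obtained, since removing a tenth of the data reverses the first split with probability bounded away from zero. Leave-one-out CV can, and its correlation with $\err_{XY}$ tends to one (Proposition~\ref{prop:example}). This example has a single close decision and can be analyzed by hand. A general tree makes many, and each of them is selected using the same responses that decide the next.

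\subsection{Related work}

The connection between leave-one-out CV and stability goes back to \citet{rogers1978} and \citet{devroye1979}, who treated nearest neighbor and potential function rules. \citet{bousquet2002} extended it to regularized convex methods, and \citet{kale2011} and \citet{kumar2013} refined the variance bounds. \citet{kearns1999} obtained guarantees for training error minimization and asked whether any could be proved for the heuristics used in practice, naming the tree algorithm C4.5. Our results answer the regression version of this question for noisy responses.

Much of the recent theory concerns convex fitting or assumes stability. Bounds on the error of leave-one-out CV for high-dimensional penalized generalized linear models are given by \citet{rad2020} and \citet{zou2024}. \citet{bayle2020} and \citet{austern2020} prove central limit theorems under stability conditions; see \citet{lei2025} for a survey. \citet{park2026} and \citet{pintelas2026} obtain exact variances and intervals for logistic and ridge regression with dimension proportional to the sample size. On the negative side, near ties are known to make CV inaccurate for the majority rule \citep{kearns1999,nachum2026}, and our lower bound on the mean squared error uses the same mechanism.

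For trees, there are results on the accuracy of the fit under structural conditions on the regression function \citep[e.g.,][]{scornet2015,klusowski2024,xu2026}, and on the limit law of one well-identified split \citep{buhlmann2002,banerjee2007}. \citet{arsov2019} state a stability bound in terms of the number of leaves, by considering the leaf that contains the deleted point. Our concern is the change in the splits themselves. Stability can be enforced by randomizing the splits \citep{hara2023} or by bagging \citep{soloff2024}, but both change the algorithm. We know of no published guarantee that leave-one-out CV estimates the error of an ordinary greedy tree with unrestricted features and signal.

Our proof borrows several tools. The regions on which a tree is constant are polyhedra, a fact used for selective inference by \citet{neufeld2022}. We apply Stein's identity to a discontinuous function, as in \citet{tibshirani2015} and \citet{mikkelsen2018}. Bounding the boundary of a monotone object by its correlation with a linear function is a familiar step in the study of Boolean functions \citep[e.g.,][]{kane2014}. Finally, we turn a deletion into a change of one response by the device of \citet{craven1979}. The new ingredient is the monotone object itself, the vector of leaf ranks.

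\subsection{Our contribution}

First, we prove that CART is stable, with a bound that is polynomial in the depth and logarithmic in the dimension (Theorem~\ref{thm:stability}). The exponents of both the depth and the sample size are sharp (Proposition~\ref{prop:sharp}). Second, we show that leave-one-out CV estimates $\err_{XY}$ (Theorem~\ref{thm:loo} and Corollary~\ref{cor:estimand}), and we extend this to cost-complexity pruning on average over the penalty (Theorem~\ref{thm:pruned}). The resulting rate in $n$ is sharp up to logarithms, and a fixed number of folds does not suffice (Proposition~\ref{prop:example}). None of these results requires the tree to be a good estimate of the regression function, or its splits to converge.

\section{Setting and notation}

Let $Z_i=(X_i,Y_i)\in\R^p\times\R$, $i=0,\dots,n$, be i.i.d. The point $Z_0$ is a test point. Let $\hat f$ be fit to $Z_1,\dots,Z_n$, and let $\hat f^{(-i)}$ be fit to the same data without $Z_i$. Define
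\[
\err_{XY}:=\E\big[(Y_0-\hat f(X_0))^2\mid Z_1,\dots,Z_n\big],\qquad
\loo:=\frac1n\sum_{i=1}^n\big(Y_i-\hat f^{(-i)}(X_i)\big)^2,
\]
and $\err:=\E[\err_{XY}]$. We write $\kcv$ for the $K$-fold estimate with folds of equal size.

The fitting algorithm has a depth limit $D\in\{1,2,\dots,\infty\}$, a minimum leaf size $q\ge1$ and a minimum gain $\lambda\ge0$. A \emph{node} is a set $N$ of training indices, and the root, at depth $0$, contains all of them. A \emph{cut} is a rule of the form $x_l\le t$. A \emph{split} of $N$ is a partition into two children, each of size at least $q$, that is induced by a cut. Its \emph{gain} is the decrease in the residual sum of squares when each child is fit by its own mean. At a node of depth less than $D$, CART takes the split of largest gain if that gain exceeds $\lambda$. Otherwise it stops, and the node is a leaf.

Several cuts may induce the chosen split. One is selected by any fixed measurable rule that depends only on the unordered feature vectors in the two children, such as the usual midpoint rule. The cuts assign a \emph{cell} in $\R^p$ to each node, and $\hat f(x)$ is the mean response in the leaf whose cell contains $x$. The fully grown tree is the case $D=\infty$, $q=1$, $\lambda=0$.

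We make one assumption, which concerns only the response given the features.

\begin{assumption}
\label{ass:noise}
We have $|\E[Y_0\mid X_0]|\le1$. The response has a conditional density $h(y\mid x)$, absolutely continuous in $y$, and there are constants $J<\infty$ and $\kappa>0$ such that
\[
\E\big[(\partial_y\log h(Y_0\mid X_0))^2\big]\le J
\qquad\text{and}\qquad
h(y\mid x)\ge\kappa\cdot
\begin{cases}
\P(Y_0<y\mid X_0=x), & y<-2,\\
1, & |y|\le2,\\
\P(Y_0>y\mid X_0=x), & y>2.
\end{cases}
\]
\end{assumption}

For a bounded regression function, the bound of $1$ is a choice of units. The assumption holds if $y=f(x)+\sigma(x)\epsilon$, where $f$ is any measurable function with $|f|\le1$, $\sigma$ is bounded away from zero and infinity, and $\epsilon$ is independent centered Gaussian, logistic or Laplace noise. The features may be discrete, continuous or degenerate, and the distribution may change with $n$. Because the response has a density, ties in the algorithm have probability zero. Integrating the lower bound on the hazard rate gives
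\begin{equation}
\label{eq:tail}
\P(|Y_0|>2+t\mid X_0)\le e^{-\kappa t},\qquad t\ge0.
\end{equation}

Throughout, $C$ and $c$ are positive constants that depend only on $J$ and $\kappa$ and may change from line to line. Our bounds are stated in terms of
\begin{equation}
\label{eq:rate}
H:=\log(np)\qquad\text{and}\qquad b_k:=k^{3/2}\sqrt{\frac Hn}+\frac{kq}{n}.
\end{equation}
The first term of $b_k$ dominates whenever $q\le\sqrt n$.

\section{What does cross-validation estimate for a tree?}

\subsection{Stability of the splits}

A fully grown tree always changes somewhere when an observation is deleted. What matters for prediction is whether it changes along the path of a test point.

\begin{definition}[Rerouting]
The \emph{route} of $x$ in a tree is the sequence of nodes whose cells contain $x$. Let $T$ be grown on $Z_1,\dots,Z_n$ and $T^-$ on $Z_1,\dots,Z_{n-1}$. We say that $x$ is \emph{rerouted by depth $k$} if its routes in $T$ and $T^-$, truncated at depth $k$, differ after the index $n$ is erased from every node.
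\end{definition}

This is an exact comparison: moving a single other training point across a cut on the route counts as a change. Our main result is the following.

\begin{theorem}[Stability of CART]
\label{thm:stability}
Under Assumption~\ref{ass:noise}, for all $n\ge3$, $p\ge1$, $k\ge1$ and all $D,q,\lambda$,
\[
\P(X_0\text{ is rerouted by depth }k)\le C\,b_k .
\]
\end{theorem}

The polynomial dependence on $k$ is special to trees. It does not follow from the fact that a route is found by comparing linear functions of the responses. For example, binary search uses $O(\log n)$ such comparisons to find the parity of $\lfloor\sum_iY_i\rfloor$, and one deletion changes that parity with constant probability. Theorem~\ref{thm:stability} says that no arrangement of the features and the signal can make CART behave in this way until the depth is nearly $n^{1/3}$. We give the argument in Section~\ref{sec:why}. Its technical lemmas and the other results of this section are proved in Appendix~\ref{app:proofs}.

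\subsection{The error of the fitted tree}

Let $\pi_k$ be the probability that the route of $X_0$ in $T^-$ reaches depth $k$. It is zero for $k>D$. In general it is estimated without bias by the fraction of held-out points that reach depth $k$ during leave-one-out CV.

\begin{theorem}[Estimand of leave-one-out CV]
\label{thm:loo}
Under Assumption~\ref{ass:noise}, for all $n\ge4$, $p\ge1$, $k\ge1$ and all $D,q,\lambda$,
\[
\E\Big[\big(\loo-\err_{XY}\big)^2\Big]\le C(\log n)^4\,(b_k+\pi_k).
\]
In particular, if $D<\infty$ and $q\le\sqrt n$, the mean squared error is at most $C(\log n)^4D^{3/2}\sqrt{\log(np)/n}$.
\end{theorem}

No depth limit is needed, provided that a typical route is not too long.

\begin{corollary}
\label{cor:estimand}
Consider a sequence of problems satisfying Assumption~\ref{ass:noise} with fixed $J$ and $\kappa$. Suppose that $\log p\le n^{o(1)}$, that $q\le\sqrt n$, and that the expected depth of the leaf of $X_0$ in $T^-$ is at most $n^{1/3-\varepsilon}$ for some $\varepsilon\in(0,1/3)$. Then
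\[
\E\Big[\big(\loo-\err_{XY}\big)^2\Big]\to0
\qquad\text{and}\qquad
\E\Big[\big(\loo-\err\big)^2\Big]=\var(\err_{XY})+o(1).
\]
If $\var(\err_{XY})$ is bounded away from zero, then $\cor(\loo,\err_{XY})\to1$.
\end{corollary}

Thus, whenever the two targets stay apart, leave-one-out CV follows the error of the fitted tree. For least squares the corresponding correlation tends to zero \citep{bates2024}.

\begin{remark}[Tuning]
Suppose that we choose among finitely many settings of $(D,q,\lambda)$ by minimizing $\loo$, and then refit on all the data. The error of the resulting tree exceeds that of the best full-data tree in the list by at most twice the largest estimation error. The expected excess is therefore at most twice the square root of the sum of the bounds in Theorem~\ref{thm:loo}.
\end{remark}

\subsection{Pruning}

Cost-complexity pruning with penalty $\alpha>0$ retains a set $S$ of the splits of the grown tree. Among the sets that contain every ancestor of each of their members, $S$ is the smallest one that maximizes the total gain minus $\alpha|S|$. Let $\err_{XY}(\alpha)$ and $\loo(\alpha)$ refer to the algorithm that grows and then prunes, with both steps repeated for each held-out point. A change deep in the grown tree can now remove a split near the root, so this case requires a further argument.

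\begin{theorem}
\label{thm:pruned}
Under Assumption~\ref{ass:noise}, for $n\ge4$, $D<\infty$ and every $a>0$,
\[
\frac1a\int_a^{2a}\E\Big[\big(\loo(\alpha)-\err_{XY}(\alpha)\big)^2\Big]\,d\alpha\le C(\log n)^4\,DH\,b_D .
\]
\end{theorem}

\subsection{Can the bounds be improved?}

The example of Section~\ref{subsec:example} shows that the rate $n^{-1/2}$ in Theorem~\ref{thm:loo} is the right one, and that the number of folds matters.

\begin{proposition}
\label{prop:example}
In the model~\eqref{eq:example}, take $D=2$, $q=1$ and $\lambda=0$. Then the following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] $\var(\err_{XY})\to(3/32)^2$ and $\cor(\loo,\err_{XY})\to1$.
\item[(b)] For every fixed $K\ge2$, $\liminf\E[(\kcv-\err_{XY})^2]>0$.
\item[(c)] $\liminf\sqrt n\;\E[(\loo-\err_{XY})^2]>0$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:stability} is sharp in the depth as well, up to the factor $\sqrt H$.

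\begin{proposition}
\label{prop:sharp}
For all large $n$ and all $3\le k\le n^{1/3}/(\log n)^2$, there is a model with $p=k$, a regression function bounded by $1$ and standard normal noise in which, for $D=k$, $q=1$ and $\lambda=0$,
\[
\P(X_0\text{ is rerouted by depth }k)\ge c\,k^{3/2}/\sqrt n .
\]
Here $c$ is an absolute constant.
\end{proposition}

\section{Why are trees stable?}
\label{sec:why}

We first hold the features fixed and study the tree as a function of the response vector $y\in\R^n$. We bound the weighted size of the boundaries across which it changes, and then relate these boundaries to deletion.

\subsection{Where the tree changes}

An \emph{option} at a node $N$ is either to stop or to take an ordered split $o=(A,B)$. We call $A$ the upper child and $B$ the lower child. For a split, define vectors supported on $N$ by
\[
\chi_o:=\one_A-\frac{|A|}{|N|}\one_N,\qquad \phi_o:=\chi_o/\|\chi_o\|_2 .
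\]
The gain is $\ip{y}{\phi_o}^2$. Give a split the value $\ip y{\phi_o}$. Give the option of stopping the value $\sqrt\lambda$, and set $\chi_o=\phi_o=0$ for it. Then CART takes the available option of largest value, and the upper child is the one with the larger mean.

Distinct options at a node have distinct vectors $\phi_o$, so their values agree on a hyperplane. These hyperplanes, taken over all sets $N$ and all pairs of options, divide $\R^n$ into finitely many open regions, on each of which the tree is constant. A \emph{wall} is a common $(n-1)$-dimensional face of two regions whose trees differ.

\begin{lemma}
\label{lem:wall}
Let a wall separate trees $T$ and $T'$, and let $\nu$ be its unit normal pointing toward $T$. There is a node $N$ at which the trees take different options $o$ and $o'$, and outside whose subtree they agree. Moreover, $\nu$ is a positive multiple of $\phi_o-\phi_{o'}$.
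\end{lemma}

\begin{proof}
Consider the nodes at which the trees take different options, having taken the same options at all ancestors. There is at least one, and any two are disjoint. At such a node, the value of $o$ minus that of $o'$ is an affine function that is positive on the side of $T$ and negative on the side of $T'$. Hence $\phi_o-\phi_{o'}$ is a positive multiple of $\nu$, and $\nu$ is supported on that node. This cannot hold for two disjoint nodes.
\end{proof}

We call $N$ the \emph{node of the wall}. Below $N$, the two trees may have nothing in common.

\subsection{Leaf ranks are monotone}

Truncate the tree at depth $j$ and list its leaves from left to right, always putting the lower child before the upper child. Each node then occupies a block of consecutive positions in $\{1,\dots,n\}$. Let $r_i^{(j)}(y)$ be the average position of the block of the leaf containing $i$, divided by $n$. The average positions of the two children of a node $M$ differ by $|M|/2$. Therefore, writing $o(M)$ for the option taken at $M$,
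\begin{equation}
\label{eq:rank}
r^{(j)}=\frac{n+1}{2n}\one+\sum_{M:\ \depth(M)<j}\frac{|M|}{2n}\,\chi_{o(M)} .
\end{equation}
We need one elementary inequality.

\begin{lemma}
\label{lem:contrast}
Any two options at the same node satisfy $\|\phi_o-\phi_{o'}\|_1\le3\ip{\chi_o-\chi_{o'}}{\phi_o-\phi_{o'}}$.
\end{lemma}

The next lemma is the key to the paper. When $y$ crosses a wall, the rank vector never moves against it, whatever happens further down the tree.

\begin{lemma}[Monotonicity of ranks]
\label{lem:monotone}
In the setting of Lemma~\ref{lem:wall}, let $r$ and $r'$ be the values of $r^{(j)}$ for $T$ and $T'$. Then
\[
\ip{r-r'}{\nu}\ \ge\ \frac{|N|}{6n}\,\|\nu\|_1\,\one\{\depth(N)=j-1\}.
\]
\end{lemma}

\begin{proof}
If $\depth(N)\ge j$, then $r=r'$. Suppose that $\depth(N)<j$. The node $N$ occupies the same block of positions in both trees. On $N$, each of $nr$ and $nr'$ is an average of permutations of this block, so $r-r'$ sums to zero there. If $o=(A,B)$, then $A$ occupies the highest $|A|$ positions of the block in $T$. No average of permutations can give $A$ a larger total, and hence
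\[
\ip{r-r'}{\chi_o}=\sum_{i\in A}(r_i-r_i')\ge0 .
\]
Thus $\ip{r-r'}{\phi_o}\ge0$, which is also true if $o$ is to stop. By symmetry, $\ip{r'-r}{\phi_{o'}}\ge0$. Adding the two inequalities gives $\ip{r-r'}{\nu}\ge0$. If $\depth(N)=j-1$, then \eqref{eq:rank} gives $r-r'=\frac{|N|}{2n}(\chi_o-\chi_{o'})$, and Lemma~\ref{lem:contrast} gives the stated bound.
\end{proof}

Stein's identity will express the sum of these jumps as the covariance of the ranks with the scores $s_i:=-\partial_y\log h(Y_i\mid X_i)$. This covariance is small. Although the tree may have $2^j$ leaves, small nodes carry little weight in~\eqref{eq:rank}.

\begin{lemma}
\label{lem:width}
With $Y=(Y_1,\dots,Y_n)$ and $s=(s_1,\dots,s_n)$, we have $\E\ip{r^{(j)}(Y)}{s}\le C\sqrt{njH}$.
\end{lemma}

Now vary the $i$th response over $\R$, keeping the rest of the data fixed. Almost surely, this line lies in none of our hyperplanes and avoids all intersections of two distinct ones. Let $\mathcal W_i$ be the finite set of values $t$ at which it crosses a wall, and let $N(t)$ be the node of that wall. These objects do not depend on $Y_i$.

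\begin{proposition}
\label{prop:walls}
For every $k\ge1$,
\[
\E\sum_{t\in\mathcal W_n:\ \depth(N(t))<k}\frac{|N(t)|}{n}\,h(t\mid X_n)\le Ck^{3/2}\sqrt{H/n}.
\]
\end{proposition}

\begin{proof}
Condition on the training features $X$. For a wall $w$, let $\nu_w$ and $N_w$ be its normal and its node, and let $a_w$ be the surface integral of $\prod_ih(y_i\mid X_i)$ over $w$. Projection of $w$ along the $i$th axis has Jacobian $|\nu_{w,i}|$. Thus for any numbers $g_w$,
\begin{equation}
\label{eq:projection}
\E\Big[\sum_{t\in\mathcal W_i}g_{w(t)}\,h(t\mid X_i)\ \Big|\ X\Big]=\sum_wg_w\,|\nu_{w,i}|\,a_w ,
\end{equation}
where $w(t)$ is the wall crossed at $t$.

Finite Fisher information implies that $\partial_yh(\cdot\mid X_i)$ is integrable, so $h(\cdot\mid X_i)$ vanishes at infinity. As a function of the $i$th response, $r^{(j)}_i$ is a step function. Integration by parts shows that the mean of $r_i^{(j)}s_i$ over $Y_i$ is the sum of its jumps, each weighted by the density at the jump. The jump at $w$ is $\textnormal{sign}(\nu_{w,i})(r_{w,i}-r'_{w,i})$, where $r_w$ and $r_w'$ are the rank vectors on its two sides. Applying \eqref{eq:projection}, summing over $i$ and using Lemma~\ref{lem:monotone}, we obtain
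\[
\E\big[\ip{r^{(j)}(Y)}{s}\mid X\big]=\sum_w\ip{r_w-r_w'}{\nu_w}\,a_w\ \ge\ \frac16\sum_{w:\ \depth(N_w)=j-1}\frac{|N_w|}{n}\,\|\nu_w\|_1\,a_w .
\]
Apply \eqref{eq:projection} to the right side and average over $X$. By exchangeability the $n$ coordinates contribute equally, so Lemma~\ref{lem:width} gives
\[
\E\sum_{t\in\mathcal W_n:\ \depth(N(t))=j-1}\frac{|N(t)|}{n}\,h(t\mid X_n)\le C\sqrt{jH/n}.
\]
Summing over $j=1,\dots,k$ completes the proof.
\end{proof}

Each depth has been bounded separately, because the walls of earlier splits contribute with the right sign and can be dropped. This is why the bound does not compound from one level to the next.

\subsection{From changing a response to deleting a point}

The following uniform bounds are standard.

\begin{lemma}
\label{lem:uniform}
There is an event $G$, determined by $Z_1,\dots,Z_{n-1}$ and of probability at least $1-1/n$, on which the following holds for every intersection $B$ of at most $k+1$ coordinate half-spaces. If $B$ contains $m_B$ of the points $X_1,\dots,X_{n-1}$, then its probability under the law of $X_0$ is at most $C(m_B+kH)/n$. If $m_B\ge CkH$, the mean of the corresponding responses lies in $[-2,2]$.
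\end{lemma}

Pass $X_n$ down $T^-$, adding the index $n$ to every node on its route, and call the result $T^+$. Follow the index $n$ from the root in both $T$ and $T^+$. Let $N^*$ be the first node of depth less than $k$ at which their decisions differ, where a \emph{decision} is an option with the order of the children ignored. Set $N^*=\emptyset$ if there is no such node.

\begin{proposition}
\label{prop:deletion}
$\E|N^*|/n\le C\,b_k$.
\end{proposition}

\begin{proof}
We may assume that $b_k\le1$, in which case $k^2H/n\le b_k$. When $N^*\ne\emptyset$, the set $M=N^*\setminus\{n\}$ is a node of $T^-$ whose cell contains $X_n$. Let $\mu$ be the mean response, in $T^-$, of the child of $M$ that receives $X_n$, or of $M$ itself if it is a leaf. We first set aside two events.

Let $E_1$ be the event that $T$ splits $N^*$ and puts $n$ in a child of size exactly $q$. At any node of $T$, at most $2q$ indices lie in such a child. The sizes of the nodes at any one depth sum to at most $n$. By exchangeability, $\E[|N^*|;E_1]\le kn\cdot2q/n=2kq$.

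Let $E_2$ be the event that $|\mu|>2$. On $G\cap E_2$, the node defining $\mu$ has at most $CkH$ points. If that node is $M$, then $|N^*|\le CkH$. Otherwise $X_n$ falls in a child of $M$ with at most $CkH$ points, and the cell of any such child has probability at most $CkH/n$. Since $X_n$ is independent of $T^-$ and $G$,
\[
\E[|N^*|;E_2]\le n\P(G^c)+CkH+\E\sum_{M\in T^-:\ \depth(M)<k}(|M|+1)\frac{CkH}{n}\le Ck^2H .
\]

Suppose now that $N^*\neq\emptyset$ and that neither event occurs. Define the cost of a decision to be its residual sum of squares, plus $\lambda$ if it is a split. CART minimizes this cost. Let $o$ and $o^+$ be the decisions of $T$ and $T^+$ at $N^*$, and let $\bar o$ and $\bar o^+$ be their restrictions to $M$. Both $o$ and $o^+$ are available at $N^*$. Since $E_1$ fails, both restrictions are available at $M$, and $\bar o^+$ is the one that $T^-$ took. If we replace $Y_n$ by $\mu$, then
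\[
\cost(o^+)=\cost(\bar o^+)\le\cost(\bar o)\le\cost(o),
\]
because adding a point to a group leaves its residual sum of squares unchanged when the point equals the group mean, and increases it otherwise. If $\bar o\ne\bar o^+$, the first inequality is almost surely strict. If $\bar o=\bar o^+$, then $o$ puts $n$ in the other child. The mean of that child differs from $\mu$, since the gain is positive, so the second inequality is strict.

Hence $o$ is not optimal at $N^*$ when the $n$th response is near $\mu$. As that response moves from $Y_n$ to $\mu$, there is a first value $t$ at which the option changes at $N^*$ or at one of its ancestors. Then $t\in\mathcal W_n$, $N(t)\supseteq N^*$ and $\depth(N(t))<k$. Also $t$ lies in the smallest interval $I$ that contains $Y_n$ and $[-2,2]$. Outside $E_1\cup E_2$ we therefore have
\[
|N^*|\le\sum_{t\in\mathcal W_n:\ \depth(N(t))<k}|N(t)|\,\one\{t\in I\}.
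\]
On the right side, only $I$ depends on $Y_n$. Assumption~\ref{ass:noise} gives $\P(t\in I\mid X_n)\le h(t\mid X_n)/\kappa$ for every $t$, and Proposition~\ref{prop:walls} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Again assume that $b_k\le1$. Consider the nodes of depth less than $k$ that contain $n$ and precede $N^*$, or all such nodes if $N^*=\emptyset$. At each of them, $T$ and $T^-$ divide the first $n-1$ observations in the same way. The child that does not contain $n$ has the same data and depth in both trees, so its subtree is the same, including the cuts. Thus $X_0$ can be rerouted by depth $k$ only in one of two ways:
\begin{enumerate}
\item[(i)] it lies in the cell of $N^*\setminus\{n\}$ in $T^-$;
\item[(ii)] it lies in the $T^-$ cell of one of the nodes just considered, and the cuts of the two trees at that node send it to children that do not correspond.
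\end{enumerate}
On $G$, the set in (i) has probability at most $C(|N^*|+kH)/n$. The set in (ii) is a union of at most $2k$ intersections of at most $k+1$ coordinate half-spaces, none of which contains any of $X_1,\dots,X_{n-1}$. On $G$ it has probability at most $Ck^2H/n$. By Proposition~\ref{prop:deletion},
\begin{equation}
\label{eq:bad}
\P(\text{(i) or (ii) occurs})\le C\,b_k ,
\end{equation}
as required.
\end{proof}

\section{Discussion}

Trees vary a great deal from one sample to another, but we have shown that they change little when one observation is removed. Both properties are relevant to cross-validation. The first makes $\err_{XY}$ and $\err$ different targets, and the second lets leave-one-out CV find $\err_{XY}$. This does not conflict with \citet{bates2024}, whose results concern fluctuations of $\err_{XY}$ that vanish as the sample grows. Our bounds say nothing about fluctuations that small.

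The results have several limits. The proof requires a density for the response, so it does not cover classification trees, which were the subject of the question of \citet{kearns1999}. The constants grow as $\kappa$ decreases and are poor at high signal-to-noise ratios, so the bounds are not meant as numerical error bars. Theorem~\ref{thm:pruned} holds on average over a range of penalties, and we have not proved it for each penalty separately. Finally, Proposition~\ref{prop:sharp} shows that the dependence on depth is sharp for rerouting, but a rerouted point may still receive nearly the same prediction. We do not know whether leave-one-out CV remains consistent for trees much deeper than $n^{1/3}$.

\begin{thebibliography}{99}
\small
\bibitem[Arsov et~al.(2019)]{arsov2019} Arsov, N., Pavlovski, M., and Kocarev, L. (2019). Stability of decision trees and logistic regression. arXiv:1903.00816.
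\bibitem[Austern and Zhou(2020)]{austern2020} Austern, M. and Zhou, W. (2020). Asymptotics of cross-validation. arXiv:2001.11111.
\bibitem[Banerjee and McKeague(2007)]{banerjee2007} Banerjee, M. and McKeague, I.~W. (2007). Confidence sets for split points in decision trees. \emph{Ann. Statist.}, 35.
\bibitem[Bates et~al.(2024)]{bates2024} Bates, S., Hastie, T., and Tibshirani, R. (2024). Cross-validation: what does it estimate and how well does it do it? \emph{J. Amer. Statist. Assoc.}, 119. arXiv:2104.00673.
\bibitem[Bayle et~al.(2020)]{bayle2020} Bayle, P., Bayle, A., Janson, L., and Mackey, L. (2020). Cross-validation confidence intervals for test error. arXiv:2007.12671.
\bibitem[Boucheron et~al.(2005)]{boucheron2005} Boucheron, S., Bousquet, O., and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.}, 9.
\bibitem[Bousquet and Elisseeff(2002)]{bousquet2002} Bousquet, O. and Elisseeff, A. (2002). Stability and generalization. \emph{J. Mach. Learn. Res.}, 2.
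\bibitem[Breiman(1996)]{breiman1996} Breiman, L. (1996). Heuristics of instability and stabilization in model selection. \emph{Ann. Statist.}, 24.
\bibitem[Breiman et~al.(1984)]{breiman1984} Breiman, L., Friedman, J., Olshen, R., and Stone, C. (1984). \emph{Classification and Regression Trees}. Wadsworth.
\bibitem[B\"uhlmann and Yu(2002)]{buhlmann2002} B\"uhlmann, P. and Yu, B. (2002). Analyzing bagging. \emph{Ann. Statist.}, 30.
\bibitem[Crandall and Tartar(1980)]{crandall1980} Crandall, M.~G. and Tartar, L. (1980). Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.}, 78.
\bibitem[Craven and Wahba(1979)]{craven1979} Craven, P. and Wahba, G. (1979). Smoothing noisy data with spline functions. \emph{Numer. Math.}, 31.
\bibitem[Devroye and Wagner(1979)]{devroye1979} Devroye, L. and Wagner, T. (1979). Distribution-free performance bounds for potential function rules. \emph{IEEE Trans. Inform. Theory}, 25.
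\bibitem[Hara and Yoshida(2023)]{hara2023} Hara, S. and Yoshida, Y. (2023). Average sensitivity of decision tree learning. In \emph{International Conference on Learning Representations}.
\bibitem[Kale et~al.(2011)]{kale2011} Kale, S., Kumar, R., and Vassilvitskii, S. (2011). Cross-validation and mean-square stability. In \emph{Innovations in Computer Science}.
\bibitem[Kane(2014)]{kane2014} Kane, D.~M. (2014). The average sensitivity of an intersection of half spaces. In \emph{ACM Symposium on Theory of Computing}.
\bibitem[Kearns and Ron(1999)]{kearns1999} Kearns, M. and Ron, D. (1999). Algorithmic stability and sanity-check bounds for leave-one-out cross-validation. \emph{Neural Comput.}, 11.
\bibitem[Klusowski and Tian(2024)]{klusowski2024} Klusowski, J.~M. and Tian, P.~M. (2024). Large scale prediction with decision trees. \emph{J. Amer. Statist. Assoc.}, 119.
\bibitem[Kumar et~al.(2013)]{kumar2013} Kumar, R., Lokshtanov, D., Vassilvitskii, S., and Vattani, A. (2013). Near-optimal bounds for cross-validation via loss stability. In \emph{International Conference on Machine Learning}.
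\bibitem[Lei(2025)]{lei2025} Lei, J. (2025). A modern theory of cross-validation through the lens of stability. arXiv:2505.23592.
\bibitem[Mikkelsen and Hansen(2018)]{mikkelsen2018} Mikkelsen, F.~R. and Hansen, N.~R. (2018). Degrees of freedom for piecewise Lipschitz estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 54.
\bibitem[Nachum et~al.(2026)]{nachum2026} Nachum, I., Urbanke, R., and Weinberger, T. (2026). Minimax limits of $k$-fold cross-validation via majority. arXiv:2605.25859.
\bibitem[Neufeld et~al.(2022)]{neufeld2022} Neufeld, A.~C., Gao, L.~L., and Witten, D.~M. (2022). Tree-values: selective inference for regression trees. \emph{J. Mach. Learn. Res.}, 23.
\bibitem[Park and Lee(2026)]{park2026} Park, S. and Lee, E.~R. (2026). Single-fit inference for the realized prediction error of a logistic model with many predictors. arXiv:2611.25395.
\bibitem[Pintelas(2026)]{pintelas2026} Pintelas, E. (2026). The variance of cross-validation in the proportional regime: exact laws and critical learners. arXiv:2612.41595.
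\bibitem[Rahnama Rad et~al.(2020)]{rad2020} Rahnama Rad, K., Zhou, W., and Maleki, A. (2020). Error bounds in estimating the out-of-sample prediction error using leave-one-out cross validation in high-dimensions. arXiv:2003.01770.
\bibitem[Rogers and Wagner(1978)]{rogers1978} Rogers, W.~H. and Wagner, T.~J. (1978). A finite sample distribution-free performance bound for local discrimination rules. \emph{Ann. Statist.}, 6.
\bibitem[Scornet et~al.(2015)]{scornet2015} Scornet, E., Biau, G., and Vert, J.-P. (2015). Consistency of random forests. \emph{Ann. Statist.}, 43.
\bibitem[Sleator and Tarjan(1983)]{sleator1983} Sleator, D.~D. and Tarjan, R.~E. (1983). A data structure for dynamic trees. \emph{J. Comput. System Sci.}, 26.
\bibitem[Soloff et~al.(2024)]{soloff2024} Soloff, J.~A., Barber, R.~F., and Willett, R. (2024). Bagging provides assumption-free stability. \emph{J. Mach. Learn. Res.}, 25.
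\bibitem[Tibshirani(2015)]{tibshirani2015} Tibshirani, R.~J. (2015). Degrees of freedom and model search. \emph{Statist. Sinica}, 25.
\bibitem[Xu et~al.(2026)]{xu2026} Xu, Z., Cai, Y., and Tan, Y.~S. (2026). On stopping rules and spatial adaptation for CART. arXiv:2608.15649.
\bibitem[Zou et~al.(2024)]{zou2024} Zou, H., Auddy, A., Rahnama Rad, K., and Maleki, A. (2024). Theoretical analysis of leave-one-out cross validation for non-differentiable penalties under high-dimensional settings. arXiv:2402.08543.
\end{thebibliography}

\appendix

\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:contrast}]
Write $\chi,\phi$ and $\chi',\phi'$ for the vectors of the two options, and let $u=\|\chi\|_2\ge u'=\|\chi'\|_2$. For a split, $u^2=|A||B|/|N|$ and $\|\chi\|_1=2u^2$. If $o'$ is to stop, the claim reads $2u\le3u$.

Suppose that both options are splits, and put $\rho=\ip\phi{\phi'}$. The inner product in the claim equals $(u+u')(1-\rho)$. The positive entries of $\chi'$ sum to $u'^2$, so $uu'\rho=\ip{\one_A}{\chi'}\le u'^2$. This gives $u-u'\le u(1-\rho)$. Next, $\chi-\chi'$ is the centered version on $N$ of the integer vector $v=\one_A-\one_{A'}$. Hence
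\[
\|\chi-\chi'\|_1\le\frac1{|N|}\sum_{i,l\in N}|v_i-v_l|\le\frac1{|N|}\sum_{i,l\in N}(v_i-v_l)^2=2\|\chi-\chi'\|_2^2=2(u-u')^2+4uu'(1-\rho).
\]
Since $\phi-\phi'=(\chi-\chi')/u-(1/u'-1/u)\chi'$, we conclude that
\[
\|\phi-\phi'\|_1\le2(u-u')+4u'(1-\rho)\le(2u+4u')(1-\rho)\le3(u+u')(1-\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Condition on the features. Let $\mathcal R$ be the finite set of possible values of the sum in~\eqref{eq:rank}. The scores are independent with mean zero, so symmetrization gives
\[
\E\ip{r^{(j)}(Y)}{s}\le2\,\E\max_{r\in\mathcal R}\sum_i\eta_is_ir_i ,
\]
where the $\eta_i$ are independent random signs.

We use the heavy path decomposition of \citet{sleator1983}. In a tree of depth at most $j$, mark the edge from each internal node to its larger child, breaking ties in any way. The maximal marked paths partition the nodes. For a path with top node $M$, let $v$ be the part of the sum in~\eqref{eq:rank} that comes from its nodes. This is the centered rank vector on $M$ for the splits on that path alone. Thus $v$ is supported on $M$, and $\|v\|_\infty\le|M|/(2n)$.

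A pair $(M,v)$ with $v\ne0$ is determined by a sequence of at most $j$ ordered splits starting from the root, the children followed, and the depth of $M$. Over all possible trees there are at most $Q=j(4np)^j$ such pairs. Given $s$, the sum $\sum_i\eta_is_iv_i$ is sub-Gaussian with scale $\sigma_M=\frac{|M|}{2n}\|s_M\|_2$, where $s_M$ is the restriction of $s$ to $M$. With the convention $0/0=0$, it follows that
\[
\Xi:=\max_{(M,v)}\frac{|\sum_i\eta_is_iv_i|}{\sigma_M}\qquad\text{satisfies}\qquad\E[\Xi\mid s]\le\sqrt{2\log(2Q)}\le C\sqrt{jH}.
\]

In any one tree, the top nodes reached through exactly $l$ unmarked edges are disjoint, and each has size at most $2^{-l}n$. They therefore satisfy $\sum(|M|/n)^2\le2^{-l}$, and by Cauchy--Schwarz their scales $\sigma_M$ sum to at most $2^{-l/2}\|s\|_2/2$. Summing over $l\ge0$ shows that $\sum_i\eta_is_ir_i\le2\,\Xi\,\|s\|_2$ for every $r\in\mathcal R$. Finally, averaging over the features as well, $\E\|s\|_2\le\sqrt{nJ}$.
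\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
These sets pick out at most $V=(6np)^{k+1}$ subsets of any $2n$ points. The relative deviation inequality of Vapnik and Chervonenkis \citep[see][Theorem~5.1]{boucheron2005} implies the following for any class that picks out at most $V$ subsets of any $2m$ points. For an i.i.d.\ sample of size $m$ from $P$ with empirical law $P_m$, with probability at least $1-\delta$, every set $B$ in the class satisfies $P(B)\le2P_m(B)+4\log(4V/\delta)/m$. Taking $m=n-1$ and $\delta=1/(2n)$ gives the first claim.

For the second, condition on the features. The responses have means in $[-1,1]$ and satisfy~\eqref{eq:tail}. By Bernstein's inequality, the mean of any fixed $m$ of them leaves $[-2,2]$ with probability at most $2e^{-cm}$. A union bound over at most $V$ subsets of size at least $CkH$ gives a failure probability of at most $1/(2n)$.
\end{proof}

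\begin{proof}[Proof of Theorem~\ref{thm:loo}]
Let $\hat f_m$ be fit to $Z_1,\dots,Z_m$. Write $\ell(f,z)=(y-f(x))^2$, let $R(f)$ be the mean of $\ell(f,Z_0)$ over $Z_0$, and put
\[
\gamma_m:=\E\big[(\ell(\hat f_m,Z_0)-\ell(\hat f_{m-1},Z_0))^2\big].
\]
Let $Y^*=\max_{0\le i\le n}|Y_i|$. All predictions lie in $[-Y^*,Y^*]$. By~\eqref{eq:tail}, we can choose $L=C\log n$ so that $\E[(Y^*)^4;Y^*>L]\le1/n$.

We begin with the usual reduction to stability \citep[cf.][]{kumar2013}. Put $\xi_i=\ell(\hat f^{(-i)},Z_i)-R(\hat f^{(-i)})$, so that
\[
\loo-\err_{XY}=\frac1n\sum_i\xi_i+\frac1n\sum_i\big(R(\hat f^{(-i)})-R(\hat f)\big).
\]
By Jensen's inequality, the second average has second moment at most $\gamma_n$. Define $\xi_1'$ and $\xi_2'$ like $\xi_1$ and $\xi_2$, but with both $Z_1$ and $Z_2$ removed from the training set. For $i=1,2$, the variables $\xi_i$ and $\xi_i'$ have mean zero over $Z_i$, and $\xi'_{3-i}$ does not depend on $Z_i$. Thus
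\[
\E[\xi_1\xi_2]=\E[(\xi_1-\xi_1')(\xi_2-\xi_2')]\le\gamma_{n-1}.
\]
Since $\E[\xi_1^2]\le CL^4$, we obtain
\begin{equation}
\label{eq:reduction}
\E\big[(\loo-\err_{XY})^2\big]\le CL^4/n+2\gamma_{n-1}+2\gamma_n .
\end{equation}
Factoring the difference of squares also gives
\begin{equation}
\label{eq:gamma}
\gamma_m\le16L^2\,\E\big[(\hat f_m(X_0)-\hat f_{m-1}(X_0))^2;\,Y^*\le L\big]+C/n .
\end{equation}

Now let $m\in\{n-1,n\}$, and compare the trees grown on $m$ and $m-1$ points. One of them is $T^-$. If the complete routes of $X_0$ differ after erasing the index $m$, then either $X_0$ is rerouted by depth $k$ or both routes reach depth $k$. By Theorem~\ref{thm:stability} at sample size $m$, this has probability at most $Cb_k+\pi_k$.

Otherwise, let $\Lambda$ be the leaf of $X_0$ in the tree grown on $m$ points. The two predictions are the means over $\Lambda$ and $\Lambda\setminus\{m\}$, and they differ by at most $2Y^*\one\{m\in\Lambda\}/|\Lambda|$. By exchangeability, $\E[\one\{m\in\Lambda\}/|\Lambda|]=1/m$. Therefore \eqref{eq:gamma} gives $\gamma_m\le CL^4(b_k+\pi_k)$, and \eqref{eq:reduction} gives the first claim. For the second, take $k=D+1$.
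\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:estimand}]
Take $k=\lceil n^{1/3-\varepsilon/2}\rceil$. Markov's inequality gives $\pi_k\le n^{-\varepsilon/2}$, and $b_k$ also decays as a power of $n$. By Theorem~\ref{thm:loo}, so does $\E[(\loo-\err_{XY})^2]$. Since $\var(\err_{XY})\le C(\log n)^4$, the other claims follow from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pruned}]
We first establish a deterministic property of pruning. Consider a finite rooted forest with a vector $g$ of nonnegative gains on its vertices. Let $S_\alpha(g)$ be the smallest ancestor-closed set that maximizes $\sum_{M\in S}(g_M-\alpha)$. It exists because the maximizers are closed under intersection. We claim that
\begin{equation}
\label{eq:contraction}
\int_0^\infty|S_\alpha(g)\,\triangle\,S_\alpha(g')|\,d\alpha\le\|g-g'\|_1 .
\end{equation}
We argue as in \citet{crandall1980}. Suppose that $g\le\tilde g$, with optimal sets $S$ and $\tilde S$. Comparing $\tilde S$ with $S\cup\tilde S$ gives
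\[
\sum_{M\in S\setminus\tilde S}(g_M-\alpha)\le\sum_{M\in S\setminus\tilde S}(\tilde g_M-\alpha)\le0 .
\]
Thus $S\cap\tilde S$ is optimal for $g$, and so $S\subseteq\tilde S$. Next, the optimal value is piecewise linear in $\alpha$ with slope $-|S_\alpha(g)|$, and it decreases from $\sum_Mg_M$ to $0$. Hence $\int_0^\infty|S_\alpha(g)|\,d\alpha=\sum_Mg_M$. Both $S_\alpha(g)$ and $S_\alpha(g')$ lie between $S_\alpha(g\wedge g')$ and $S_\alpha(g\vee g')$, which proves~\eqref{eq:contraction}.

Take $k=D$. We may assume that $b_D\le1$, since the mean squared error is always at most $CL^4$. Let $U$ be the set of splits of $T$ outside the subtree at $N^*$, identified with the corresponding splits of $T^-$. Form a forest consisting of $U$ and, separately, the remaining splits of each tree. Let $g$ and $g'$ be the gains in $T$ and $T^-$, set to zero for splits that are absent from the tree. The two pruned trees retain $S=S_\alpha(g)$ and $S'=S_\alpha(g')$.

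Work on the event that $G$ holds and all training responses are at most $L$ in absolute value. On $U$, the gains differ only at the at most $D$ nodes containing $n$, and by at most $4L^2$ at each. The gains within the subtree at $N^*$ sum to at most $L^2|N^*|$ in either tree. Therefore
\[
\delta:=\|g-g'\|_1\le L^2(4D+2|N^*|).
\]
Comparing each of $S$ and $S'$ with $S\cup S'$ gives $\sum_{S\setminus S'}g'_M\le\alpha|S\setminus S'|$ and $\sum_{S'\setminus S}g_M\le\alpha|S'\setminus S|$. Together with~\eqref{eq:contraction}, these imply
\begin{equation}
\label{eq:gains}
\frac1a\int_a^{2a}\sum_{M\in S\triangle S'}g'_M\,d\alpha\le\frac1a\int_a^{2a}\big(\alpha|S\triangle S'|+\delta\big)\,d\alpha\le3\delta .
\end{equation}

Let $F$ and $F'$ be the predictors obtained from $T^-$ by retaining only the splits in $S\cap U$ and $S'\cap U$, respectively. The contrasts $\phi$ of the splits of one tree are orthonormal, so
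\[
\sum_{i=1}^{n-1}\big(F(X_i)-F'(X_i)\big)^2=\sum_{M\in(S\triangle S')\cap U}g'_M .
\]
Both predictors are constant on the leaf cells of $T^-$. By Lemma~\ref{lem:uniform}, a leaf with $m\ge1$ points has a cell of probability at most $CDHm/n$. Thus~\eqref{eq:gains} shows that the mean of $(F(X_0)-F'(X_0))^2$, over $X_0$ and over $\alpha\in[a,2a]$, is at most $CDH\delta/n$. By Proposition~\ref{prop:deletion}, its expectation on our event is at most $CL^2DH\,b_D$.

Outside the event in~\eqref{eq:bad}, $X_0$ meets only splits in $U$ and follows corresponding nodes in the two trees. The pruned version of $T^-$ then predicts $F'(X_0)$. The pruned version of $T$ predicts $F(X_0)$ up to an error of $2L\one\{n\in\Lambda\}/|\Lambda|$, where $\Lambda$ is its leaf containing $X_0$. By exchangeability, this error has second moment at most $4L^2/n$.

The inequalities~\eqref{eq:reduction} and~\eqref{eq:gamma} hold for the pruned algorithm, with the same proofs. The bounds above and~\eqref{eq:gamma} show that the average of $\gamma_n$ over $\alpha\in[a,2a]$ is at most $CL^4DH\,b_D$. The same argument applies to $\gamma_{n-1}$, and~\eqref{eq:reduction} completes the proof.
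\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $f_1(x)=x_1/4+x_1x_3/2$ and $f_2(x)=(x_1+x_2)/4$, and let $\ell_j(z)=(y-f_j(x))^2$. The risks of these predictors are $17/16$ and $20/16$. Let $\Delta$ be the gain of the first feature at the root minus that of the second, and put
\[
d(z):=(y-x_2/4)^2-(y-x_1/4)^2=y(x_1-x_2)/2 .
\]
Outside an event of probability $O(n^{-10})$, we have $\max_i|Y_i|\le\log n$, and the sample frequency and mean response at each of the eight values of $x$ are within $n^{-1/4}$ of their population values. The exceptional event is negligible in all the moments below, and we work on its complement.

Comparing population gains shows that $\hat f$ is uniformly within $O(n^{-1/4})$ of $f_1$ if $\Delta>0$, and of $f_2$ if $\Delta<0$. The same holds for $\hat f^{(-i)}$ with its own statistic $\Delta^{(-i)}$. Deleting a response $y$ from a group of size $m$ and mean $\bar y$ lowers the residual sum of squares by $\frac m{m-1}(y-\bar y)^2$. Hence, uniformly in $i$,
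\begin{equation}
\label{eq:delta}
\Delta^{(-i)}=\Delta-d(Z_i)+o(1).
\end{equation}
Also $\Delta=\sum_id(Z_i)+O_P(1)$, and $d(Z_i)$ has mean zero and positive variance.

By the central limit theorem, each of the two risks occurs with probability tending to $1/2$. Together with Corollary~\ref{cor:estimand}, this gives (a). Applying the same expansion to the $K$ training sets shows that $\kcv-\err_{XY}$ converges in distribution to
\[
\frac3{16}\bigg(\frac1K\sum_{j=1}^K\one\Big\{\sum_{l\ne j}W_l<0\Big\}-\one\Big\{\sum_{l=1}^KW_l<0\Big\}\bigg),
\]
where the $W_l$ are independent standard normal variables. This limit is nonzero with positive probability, so Fatou's lemma gives (b).

For (c), note that $d=0$ when $x_1=x_2$. When $x_1\ne x_2$, put $\epsilon'=x_1\epsilon$. Then $d=x_3/2+\epsilon'$, $\ell_2=d^2$ and $\ell_1=(\epsilon'-1/4)^2$. Using the symmetry $(x_3,\epsilon')\mapsto(-x_3,-\epsilon')$ and the inequality $\E[\epsilon';d>0]\ge0$, we find that $\E[\ell_2-\ell_1;d>0]\ge3/64$. Fix $\delta>0$ so small that $\E[|\ell_2-\ell_1|;0<d\le3\delta]\le1/64$.

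Suppose that $\Delta\in[\delta,2\delta]$. The full tree is then close to $f_1$. By~\eqref{eq:delta}, deleting a point with $d>3\delta$ changes the root, and deleting a point with $d\le0$ does not. Consequently,
\[
\loo-\err_{XY}\ge\frac1n\sum_i\Big(\ell_1-\frac{17}{16}+(\ell_2-\ell_1)\one\{d>0\}-|\ell_2-\ell_1|\one\{0<d\le3\delta\}\Big)(Z_i)-o(1).
\]
The summands have mean at least $2/64$. By Chebyshev's inequality, the right side exceeds $1/64$ outside an event of probability $O(1/n)$.

It remains to show that $\P(\Delta\in[\delta,2\delta])\ge c/\sqrt n$. Let $\phi_j$ be the root contrast with upper child $\{x_j=1\}$. Then $\Delta=\ip Y{\phi_1-\phi_2}\ip Y{\phi_1+\phi_2}$, and the second factor is $(1/2+o(1))\sqrt n$. Since $\Delta=O_P(\sqrt n)$, the first factor is $O_P(1)$. Given the features it is normal with variance $2+o_P(1)$, so its conditional mean is also $O_P(1)$. It therefore lies in $[2.5\,\delta/\sqrt n,\ 3.5\,\delta/\sqrt n]$ with probability at least $c/\sqrt n$, as needed.
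\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
An observation belongs to group $0$ with probability $1/2$, and to each of the groups $1,\dots,k$ with probability $1/(2k)$. Its feature vector is zero in group $0$ and the $a$th standard basis vector in group $a$. Put $m=n/(2k)$. The mean response is zero in group $0$ and $(\log n)/\sqrt m$ in the other groups. Each split removes one of the groups $1,\dots,k$ from the node containing group $0$, and the route of $x=0$ records the order of removal.

Let $n_a$ be the size of group $a$. With probability tending to $1/2$, we have $X_n\ne0$, $n_0\ge0.49n$, and $|n_a-m|\le\sqrt m\log n$ for all $a\ge1$. Condition on such features. Let $V_a$ be $\sqrt m$ times the mean response in group $a$. These variables are independent and normal, and for $a\ge1$ they have mean $\log n$ and variance $1+o(1)$. With probability tending to one they lie in the region
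\begin{equation}
\label{eq:region}
|V_0|\le0.1\log n,\qquad|V_a-\log n|\le0.1\log n\quad(1\le a\le k).
\end{equation}

At a node $N$ containing group $0$, the gain from removing group $a$ is $w_a^2(V_a-V_N)^2$, where $V_N$ is $\sqrt m$ times the mean response in $N$ and $w_a^2=(n_a/m)/(1-n_a/|N|)$. We have $w_a/w_b=1+O(\log n/\sqrt m)$, and $0<V_a-V_N\le1.2\log n$ throughout~\eqref{eq:region}. Our range for $k$ ensures that $k(\log n)^2/\sqrt m\to0$. It follows that, within~\eqref{eq:region}, group $a$ is removed before group $b$ whenever $V_a-V_b\ge1/k$.

Now let $a$ be the group of observation $n$. Within~\eqref{eq:region}, each order of removal is described by linear inequalities. Given the other group means, the range of $V_a$ is thus divided into intervals, one for each order that occurs. Call an interval short if it has length at most $6/k$ and meets $[\log n-1,\log n+1]$. With probability at least $c$, \eqref{eq:region} holds, $|V_a-\log n|\le1$, and there are groups $b,b'\ge1$ for which $V_b-V_a$ and $V_a-V_{b'}$ both lie in $(1/k,2/k)$. In that case, moving $V_a$ by more than $3/k$ in either direction changes the order, so $V_a$ lies in a short interval.

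On a short interval, the density of $V_a$ varies by a bounded factor. Hence $V_a$ is within $m^{-1/2}$ of the right end of a short interval containing it with probability at least $ck/\sqrt m$. Replace $Y_n$ by a conditionally independent copy, and let $V_a'$ be the new value of $V_a$. Given the group means, with $V_a$ in a short interval, $V_a'-V_a$ is normal with mean $O(1/m)$ and variance $(2+o(1))/m$. It lies in $(m^{-1/2},1)$ with probability at least $c$.

The replacement therefore changes the order of removal with probability at least $ck/\sqrt m$. When it does, $x=0$ is rerouted in at least one of the two samples, because they share the tree $T^-$. The two samples have the same law, $\P(X_0=0)=1/2$, and $k/\sqrt m=\sqrt2\,k^{3/2}/\sqrt n$. This proves the claim.
\end{proof}

\end{document}
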